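\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\spnewtheorem{observation}[lemma]{Observation}{\bfseries}{\itshape}

\newcommand{\bcvr}{\textsc{BCVR}}
\newcommand{\assign}{\textbf{Assign}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Approximability of Barrier Coverage Lifetime \\
with Variable Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Mobile sensors that guard a line barrier pay for moving and for sensing
from the same battery, and sensing with radius $r$ costs $r^\alpha$ per
time unit. Choosing destinations and radii that maximize the coverage
lifetime is strongly NP-hard. Bar-Noy, Rawitz and Terlecky, who proved
this, asked for an approximation algorithm or a hardness of approximation
result. We give both.
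For $n$ sensors and every $\alpha>1$ we design a quasi-polynomial time
approximation scheme, and a $\lambda$-approximation algorithm with running
time $n^{O(1+\log n/\log\lambda)}$ for every $\lambda\ge2$. Under the
Exponential Time Hypothesis this exponent is optimal up to a constant
factor. Thus polynomial time suffices for the ratio $n^\delta$, for every
$\delta>0$, but not for $n^{o(1)}$. The same holds for $\alpha=1$ if the
input numbers have $O(\log n)$ bits.
For $\alpha=1$ and unrestricted numbers, we show that approximation within
$n^{1/5-\eps}$ is NP-hard, and we achieve the ratio $O(\sqrt n)$ in
quasi-polynomial time.
\end{abstract}

\section{Introduction}

A sensor network can guard a region by watching only its border. If the
sensors are mobile, they may first spread out along the border, but the
energy that a sensor spends on the way is no longer available for sensing.
The network fails as soon as one of its active sensors runs out of energy,
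so the two expenses have to be balanced for all sensors at once.

We study this problem in the model of Bar-Noy, Rawitz and
Terlecky~\cite{BRT}. The barrier is $[0,1]$, and each of $n$ sensors has an
initial position $x_i$ and a battery $b_i$. Moving costs $a$ per unit of
distance, and sensing with radius $r$ costs $r^\alpha$ per time unit, where
$\alpha\ge1$. Every sensor moves once and then fixes its radius. The
\textsc{Barrier Coverage with Variable Radii} problem (\bcvr) asks for
destinations and radii that keep the barrier covered for as long as
possible.

It is shown in~\cite{BRT} that \bcvr\ can be solved to any accuracy if the
final order of the sensors is prescribed, or if all sensors start at the
ends of the barrier, and that the general problem is strongly NP-hard. Its
approximability is left open there. We are not aware of a later
approximation algorithm or inapproximability result.

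\paragraph*{\bf Related work.}
For fixed radii, the maximum movement needed to cover a barrier can be
minimized in polynomial time, as shown by Chen \textit{et al.}~\cite{CGLW}.
Gaspers \textit{et al.}~\cite{GGMR} gave approximation and hardness results
for the total movement. Bar-Noy \textit{et al.}~\cite{Green} minimize the
total or the maximum energy needed for a prescribed lifetime, in a model
without individual battery sizes. The inapproximability results
of~\cite{BRT} concern fixed radii. They rest on the difficulty of finding
any cover at all, whereas with variable radii a single sensor covers the
barrier.

The hardness results closest to ours concern \textsc{Non-Uniform
$k$-Center}, in which points must be covered by balls of prescribed radii
under the smallest common dilation. Chakrabarty \textit{et al.}~\cite{CGK}
ruled out every constant ratio on tree metrics, and
Bandyapadhyay~\cite{Ban} proved inapproximability in Euclidean spaces,
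including the line. We borrow from~\cite{CGK} the use of well separated
scales, on which a cluster is covered either by one large ball or piece by
piece. Their reduction does not carry over to \bcvr: it needs balls of
exponentially different sizes that can all be placed anywhere, whereas the
distance that a sensor can travel is tied to its radius. Our filler sensors
refine the blocks of~\cite{BRT}.

On the algorithmic side, our recursion extends the dynamic programs of
Baptiste~\cite{Bap} and Baptiste \textit{et al.}~\cite{BCD} for scheduling
with few idle periods, which remove the job with the latest deadline and
split the time axis where it runs. In our setting the analogues of time
slots are nested intervals, and a split at a single point is no longer
valid.

\paragraph*{\bf Our contribution.}
For $\alpha>1$ we determine the trade-off between approximation ratio and
running time, up to a constant factor in the exponent. In
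Section~\ref{sec:approx} we give a quasi-polynomial time approximation
scheme and, for every $\lambda\ge2$, a $\lambda$-approximation algorithm
that runs in time $n^{O(1+\log n/\log\lambda)}$
(Theorem~\ref{thm:upper}). No assumption is made on the initial positions,
the batteries or the final order. Both algorithms use a dynamic program
that is presented in Section~\ref{sec:assign}.

In Section~\ref{sec:hard} we show that, under the Exponential Time
Hypothesis (ETH), time $n^{\Omega(\log n/\log\lambda)}$ is necessary, both
for constant $\lambda$ and for $\lambda=n^\delta$ with a small constant
$\delta$ (Theorem~\ref{thm:eth}). In particular, no polynomial time
algorithm has a constant ratio, or even the ratio $n^{o(1)}$.

For $\alpha=1$ the same upper and lower bounds hold on instances whose
numbers have $O(\log n)$ bits. With longer numbers this case is much
harder: approximation within $n^{1/5-\eps}$ is NP-hard
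(Theorem~\ref{thm:np}). We complement this with an
$O(\sqrt n)$-approximation in quasi-polynomial time
(Theorem~\ref{thm:sqrt}). So the best ratio is $n^{\Theta(1)}$ in this
case, but we do not determine the exponent.

\section{Preliminaries}

\paragraph{\bf Model.}
The constants $a>0$ and $\alpha\ge1$ are fixed rationals, and the constants
hidden in our bounds may depend on them. An instance consists of rationals
$x_i\in[0,1]$ and $b_i>0$, for $i=1,\dots,n$, where $n\ge2$. We write
$[y\pm r]$ for $[y-r,y+r]$. A solution $(y,r)$ is \emph{feasible} if
$a|y_i-x_i|\le b_i$ for all $i$ and the intervals $[y_i\pm r_i]$ cover
$[0,1]$. Its \emph{lifetime} is
\[
\min_{i:\,r_i>0}\ \frac{b_i-a|y_i-x_i|}{r_i^\alpha}~.
\]
Nothing is gained by leaving the barrier, so we may assume $y_i\in[0,1]$.
We denote the maximum lifetime by $\opt$ and call $t$ \emph{achievable} if
$t\le\opt$. A $\lambda$-approximation has lifetime at least $\opt/\lambda$.

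\begin{observation}\label{obs:range}
$b_{\max}\le\opt\le(2n)^\alpha b_{\max}$, where $b_{\max}=\max_i b_i$.
\end{observation}
\begin{proof}
Any sensor covers the barrier from its initial position with radius $1$,
and every feasible solution contains a radius of at least $1/(2n)$. \qed
\end{proof}

\paragraph{\bf Windows.}
Let $w_i=b_i/a$. The \emph{window} of sensor $i$ is
$W_i=[\ell_i,u_i]=[x_i\pm w_i]$. Its \emph{depth} at $y\in W_i$ is
$d_i(y)=w_i-|y-x_i|$, the distance from $y$ to the nearer end of $W_i$.
Given $t$, define
\[
c=(a/t)^{1/\alpha}~,\qquad \phi(s)=c\,s^{1/\alpha}~.
\]
Sensor $i$ lasts for time $t$ at $y$ exactly if its radius is at most
$\phi(d_i(y))$.

We put $N=n$ if $\alpha>1$. If $\alpha=1$, then $N$ is the maximum of $n$
and the denominators of the numbers $\ell_i,u_i$. Upper bounds on running
times omit a factor that is polynomial in the input length. Our algorithms
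only compare roots with rationals or approximate them by rationals, and
both can be done in polynomial time.

\section{Assignments of Bounded Ply}\label{sec:assign}

Our algorithms round the possible deployments to a short list. It then
remains to pick a cover from the list and to match it to the sensors. This
section solves that combinatorial problem.

We are given at most $n$ windows, a set $\mathcal F$ of at most $n$
\emph{fixed} intervals, and a set $\mathcal C$ of \emph{candidates}. A
candidate is an interval $[y\pm\rho]$ together with a closed interval
$\tau\ni y$, called its \emph{type}. An \emph{assignment} gives one
candidate each to some of the sensors, which are then said to be
\emph{used}. The type given to sensor $j$ must be contained in $W_j$, and
the assigned candidates and the fixed intervals together must cover
$[0,1]$. The \emph{ply} of an assignment is the largest number of distinct
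assigned types that share a point. We show how to find an assignment when
one of ply at most $h$ exists, where $h\ge1$.

Number the sensors so that $u_1\le u_2\le\cdots$. A \emph{box} is a set of
the form $\{j: j_1\le j\le j_2,\ v<\ell_j\le v'\}$. There are $O(n^4)$
boxes. Let $P$ consist of $0$, $1$, and the endpoints of fixed intervals
and candidates that lie in $[0,1]$.

An \emph{item} is a tuple $(p,p',S,D)$, where $p\le p'$ are in $P$, $S$ is
a set of sensors, and $D$ is an integer vector indexed by types. It
represents a cover of $[p,p']$, where $D$ counts the types supplied by $S$
minus the types needed by the cover. The item is \emph{admissible} if $S$
is a union of at most $2h+1$ boxes and $D$ has at most $2h+1$ nonzero
entries, each of absolute value at most $n$. Writing $\one_\tau$ for the
unit vector of $\tau$, the \emph{basic} items are:
\begin{enumerate}
\item $(p,p',\emptyset,0)$, if $p=p'$ or $[p,p']$ lies in a fixed interval;
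\item $(p,p',\emptyset,-\one_\tau)$, if $[p,p']$ lies in a candidate of
      type $\tau$;
\item $(p,p,\{j\},0)$, and also $(p,p,\{j\},\one_\tau)$ if
      $\tau\subseteq W_j$.
\end{enumerate}
If $S\cap S'=\emptyset$, then the \emph{join} of $(p,p',S,D)$ and
$(p',p'',S',D')$ is $(p,p'',S\cup S',D+D')$.

\begin{algorithm}[t]
\caption{: \assign$(W,\mathcal F,\mathcal C,h)$}
\begin{algorithmic}[1]
\State $\mathcal I\gets$ the set of basic items
\While{two items of $\mathcal I$ have an admissible join that is not in
       $\mathcal I$}
  \State add this join to $\mathcal I$ and record the two items
\EndWhile
\State \textbf{if} $\mathcal I$ contains an item $(0,1,S,0)$ \textbf{then}
       \Return the corresponding assignment
\State \textbf{else} \Return FAIL
\end{algorithmic}
\end{algorithm}

Algorithm~\assign\ closes the basic items under admissible joins. Suppose
that it derives $(0,1,S,0)$. The basic items in the derivation cover
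$[0,1]$, and every type is needed by the cover exactly as often as it is
supplied by distinct sensors. Matching supply to need gives an assignment.
There are $(n+|\mathcal C|)^{O(h)}$ admissible items, which also bounds the
running time.

We now show that the algorithm does not fail. Fix an assignment of ply at
most $h$, and drop intervals from its cover until the cover is minimal
under inclusion. For a used sensor $j$, let $y_j$ be the center of its
candidate and let $\tau_j=[f_j,g_j]$ be the type. Among all valid ways of
permuting the candidates among the used sensors, choose one for which the
sequence of the $f_j$ is lexicographically smallest.

\begin{observation}\label{obs:nest}
If $j<i$ are used and $\ell_j\le f_i<f_j$, then $\tau_j\subsetneq\tau_i$.
\end{observation}
\begin{proof}
We have $\tau_j\subseteq W_i$, since $\ell_i\le f_i<f_j$ and
$g_j\le u_j\le u_i$. If $g_i\le u_j$, then also $\tau_i\subseteq W_j$, and
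exchanging the two candidates decreases the sequence. Hence
$g_j\le u_j<g_i$. \qed
\end{proof}

For an index $k\ge0$ and $v\in\mathbb R\cup\{\pm\infty\}$, the \emph{track}
of $(k,v)$ is the sequence $v=v_k\le v_{k-1}\le\dots\le v_0$ given by
\[
v_{j-1}=\begin{cases}
\max\{v_j,f_j\} & \text{if $j$ is used and $\ell_j\le v_j$,}\\
v_j & \text{otherwise.}
\end{cases}
\]
The track \emph{jumps} at $j$ if $v_{j-1}>v_j$, and its \emph{end} is
$z(k,v)=v_0$. Every $v_j$ is a nondecreasing function of $v$. The next
lemma says that a track has a short description, and that it separates the
sensors up to types that contain its end.

\begin{lemma}\label{lem:track}
Let $z=z(k,v)$.
\begin{enumerate}
\item[(a)] The track of $(k,v)$ jumps at most $h$ times.
\item[(b)] Let $j\le k$ be used. If $\ell_j\le v_j$, then $f_j\le z$.
           Otherwise $z\le g_j$.
\item[(c)] If $i$ is used, then $z(i-1,f_i)\in\tau_i$.
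\end{enumerate}
\end{lemma}
\begin{proof}
If $i>j$ are consecutive jumps, then $\ell_j\le v_j=f_i<f_j$, and so
$\tau_j\subsetneq\tau_i$. The end of the track is the left endpoint of the
type of the last jump. Thus the types of the jumps are distinct and they
all contain the end. This proves (a).

We claim that $z(i-1,v)\le g_i$ whenever $i$ is used and $v\le f_i$. This
is clear if the track of $(i-1,v)$ ends at or before $f_i$. Otherwise it
has a jump $j<i$ with $\ell_j\le v_j\le f_i<f_j$. Then
$\tau_j\subseteq\tau_i$, and the end lies in $\tau_j$, which proves the
claim.

Since tracks never decrease, (c) follows. For (b), if $\ell_j\le v_j$, then
$f_j\le v_{j-1}\le z$. Otherwise $v_{j-1}=v_j<f_j$, and the claim applies
to $(j-1,v_{j-1})$. \qed
\end{proof}

\begin{theorem}\label{thm:assign}
If an assignment of ply at most $h$ exists, then \assign\ finds an
assignment in time $(n+|\mathcal C|)^{O(h)}$.
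\end{theorem}
\begin{proof}
Order the intervals of the minimal cover by their centers. By minimality
their endpoints appear in the same order, so there are points
$0=p_0\le p_1\le\dots\le p_q=1$ in $P$ such that the $\nu$th interval
contains $[p_{\nu-1},p_\nu]$. Let $p(z)=p_\nu$, where $\nu$ is the number
of centers that are at most $z$.

Consider a triple $(k,v,v')$ with $v\le v'$, and let $z=z(k,v)$ and
$z'=z(k,v')$. Define the item $I(k,v,v')=(p(z),p(z'),S,D)$ by
\[
S=\{j\le k: v_j<\ell_j\le v'_j\}~,\qquad
D=\sum_{j\in S}\one_{\tau_j}-\sum_{j:\ z<y_j\le z'}\one_{\tau_j}~,
\]
where both sums range over used sensors. By Lemma~\ref{lem:track}(a), $S$
is a union of at most $2h+1$ boxes. By Lemma~\ref{lem:track}(b), for a used
sensor $j\le k$,
\begin{equation}\label{eq:sep}
\tau_j\subseteq(z,z')\ \Longrightarrow\ j\in S\ \Longrightarrow\
\tau_j\cap[z,z']\ne\emptyset~.
\end{equation}

Call the triple \emph{closed} if no used sensor $j>k$ has
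$\tau_j\subseteq(z,z')$. In a closed triple, a used sensor whose type lies
in $(z,z')$ occurs in both sums, and one whose type misses $[z,z']$ occurs
in neither. So $D$ is supported on the at most $2h$ assigned types that
contain $z$ or $z'$, and $I(k,v,v')$ is admissible.

We prove by induction on $k$ that the algorithm derives the item of every
closed triple. Taking the last index $k$, $v=-\infty$ and $v'=\infty$ then
gives an item $(0,1,S,0)$.

If $k=0$, join the basic items of the intervals with center in $(z,z']$,
from left to right. (If there are none, the item is basic.) As the triple
is closed, each type involved contains $z$ or $z'$. Hence all these joins
are admissible.

Let $k\ge1$, $w=v_{k-1}$ and $w'=v'_{k-1}$. The triple $(k-1,w,w')$ has the
same ends $z,z'$ and the sensor set $S\setminus\{k\}$. So $I(k,v,v')$ is
either equal to $I(k-1,w,w')$ or is its join with a basic item of sensor
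$k$, and it suffices to derive $I(k-1,w,w')$. If $(k-1,w,w')$ is closed, we
are done by induction.

Otherwise $k$ is used and $\tau_k\subseteq(z,z')$. By~\eqref{eq:sep} we
have $v<\ell_k\le v'$, and therefore $w<f_k\le w'$. The triples
$(k-1,w,f_k)$ and $(k-1,f_k,w')$ share the end $z(k-1,f_k)$, which lies in
$\tau_k$ by Lemma~\ref{lem:track}(c). So both are closed, and their items
are derived. Their join is $I(k-1,w,w')$. It is admissible, because its
vector $D-\one_{\tau_k}$ has at most $2h+1$ nonzero entries. \qed
\end{proof}

\section{Approximation Algorithms}\label{sec:approx}

We first reduce the range of depths that matter, and then present two ways
of choosing candidates.

\subsection{Preprocessing}

Fix $t$ and $\eps\le1/4$, where $1/\eps$ is an integer, and let
$\beta=(1-\eps)/(1+9\eps)^\alpha$. In three cases it is easy to find a
solution with lifetime at least $\beta t$, provided that $t$ is achievable.
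\begin{itemize}
\item If $\phi(w_i)\ge1$ for some $i$, then sensor $i$ suffices.
\item If $\alpha=1$ and $c\ge1$, then $|y-x_i|+c\,d_i(y)\le c\,w_i$ for all
      $y\in W_i$. So no sensor needs to move.
\item If $c\le\eps^2/(2n)$, then the sensors with $w_i\le1/\eps$ cover a
      total length of at most $2nc/\eps\le\eps$. Hence the others satisfy
      $\sum2\phi(w_i)\ge1-\eps$. Divide the barrier among them in
      proportion to $\phi(w_i)$, rounded within a factor $1+\eps$. Each
      gets a radius of at most $(1+9\eps)\phi(w_i)$, at a depth of at least
      $w_i-1\ge(1-\eps)w_i$.
\end{itemize}
From now on we assume that none of these cases occurs. Thus
$c>\eps^2/(2n)$, and $w_i<s_1=\lceil(2n/\eps^2)^\alpha\rceil$ for all $i$.
Let
\[
s_0=\begin{cases}
\bigl(\eps^3/(2n)\bigr)^{\lceil\alpha/(\alpha-1)\rceil} & \alpha>1,\\
\eps^3/(8nN^2) & \alpha=1.
\end{cases}
\]
Sensor $i$ is \emph{stationary} if $w_i<s_0$, and \emph{mobile} otherwise.
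(For $\alpha=1$ all sensors are mobile.) A stationary sensor stays at $x_i$
with a rational radius between $(1+\eps)\phi(w_i)$ and
$(1+2\eps)\phi(w_i)$, so it lasts for at least $\beta t$. The intervals of
these sensors form $\mathcal F$. Only mobile sensors are passed to \assign.

\begin{lemma}\label{lem:deep}
If $t$ is achievable, then there are positions $y_i\in[0,1]$ with
$d_i(y_i)\ge s_0$ for some of the mobile sensors, such that the intervals
$[y_i\pm(1+\eps)\phi(d_i(y_i))]$ and $\mathcal F$ cover $[0,1]$.
\end{lemma}
\begin{proof}
Start with a solution with lifetime $t$ in which $r_i=\phi(d_i(y_i))$.
Sensors of depth $0$ cover single points and may be dropped.

Let $\alpha>1$. Since $s_0^{1-1/\alpha}\le\eps c$, we have
$s\le\eps\phi(s)$ for all $s\le s_0$. A stationary sensor covers only
points within $w_i+\phi(w_i)\le(1+\eps)\phi(w_i)$ of $x_i$, and these lie
in its fixed interval. Move each mobile sensor of depth less than $s_0$
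towards $x_i$ until its depth is $s_0$. It moves by at most
$s_0\le\eps\phi(s_0)$, so its enlarged interval contains its old one.

Let $\alpha=1$, so that $c<1$. Distinct numbers among $0$, $1$ and the
window endpoints differ by at least $1/N^2$. A sensor of depth less than
$s_0$ covers only points within $2s_0$ of an endpoint $e$ of its window,
and $e\in[0,1]$ because $s_0<1/N^2$. Let $j$ be a sensor that covers $e$,
and let $s=d_j(y_j)$. Then $|y_j-e|\le cs<s$, so $e$ is interior to $W_j$
and $1/N^2\le d_j(e)\le2s$. Hence $s\ge s_0$, and enlarging the interval of
$j$ adds $\eps cs\ge\eps c/(2N^2)\ge2s_0$ on each side. Therefore all
sensors of depth less than $s_0$ may be dropped. \qed
\end{proof}

\subsection{Trading Accuracy for Time}

Let $\Lambda\ge1+\eps$ be rational. The \emph{scales} are the numbers
$\sigma_k=\Lambda^k s_0/2$, $k\ge0$, that are at most $s_1$. Choose a
rational $\rho_k$ between $(1+8\eps)\phi(\Lambda\sigma_k)$ and
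$(1+9\eps)\phi(\Lambda\sigma_k)$, and let $\eta=\eps^3s_0/(2n)$. For each
scale $\sigma_k$ and each multiple $y\in[0,1]$ of $\eta$ we create the
candidate $[y\pm\rho_k]$. Its type is $[v\pm\sigma_k]$, where $v$ is $y$
rounded down to a multiple of $\eps\sigma_k$.

There are $(N/\eps)^{O(1)}$ candidates. A point lies in at most $2/\eps+1$
types of each scale, so every assignment has ply at most
\[
h=O\Bigl(\frac1\eps\Bigl(1+\frac{\log(N/\eps)}{\log\Lambda}\Bigr)\Bigr)~.
\]

\begin{lemma}\label{lem:round}
Every assignment yields a solution with lifetime at least
$\beta t/\Lambda$. If $t$ is achievable, then an assignment exists.
\end{lemma}
\begin{proof}
A sensor whose window contains $[v\pm\sigma_k]$ has depth at least
$(1-\eps)\sigma_k$ at $y$. With radius $\rho_k$ it lasts for at least
$a(1-\eps)\sigma_k/\rho_k^\alpha\ge\beta t/\Lambda$.

For the second statement take the cover of Lemma~\ref{lem:deep}. Consider a
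mobile sensor $i$ in it, of depth $s\ge s_0$. Let $k$ be maximal with
$\sigma_k\le(1-2\eps)s$, so that $s\le(1+4\eps)\Lambda\sigma_k$. Give $i$ a
candidate of scale $\sigma_k$ whose center is within $\eta$ of $y_i$. Since
$\eta\le\eps s$, the type lies within $(1+\eps)\sigma_k+\eta\le s$ of
$y_i$, and hence in $W_i$. Since $\eta\le\eps cs_0\le\eps\phi(s)$,
\[
(1+\eps)\phi(s)+\eta\le(1+2\eps)(1+4\eps)\,\phi(\Lambda\sigma_k)\le\rho_k~.
\]
So the candidate contains the interval of $i$. \qed
\end{proof}

\begin{theorem}\label{thm:upper}
For every $\eps\in(0,1)$, a $(1+\eps)$-approximation for \bcvr\ can be
computed in time $(N/\eps)^{O(\eps^{-2}\log(N/\eps))}$. For every
$\lambda\ge2$, a $\lambda$-approximation can be computed in time
$N^{O(1+\log N/\log\lambda)}$. Here $N=n$ whenever $\alpha>1$.
\end{theorem}
\begin{proof}
Run the above procedure for each of the $O(\eps^{-1}\log n)$ values
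$t=(1+\eps)^ib_{\max}$, $i\ge0$, up to $(2n)^\alpha b_{\max}$, and keep the
best solution. By Observation~\ref{obs:range}, one of these values is
achievable and at least $\opt/(1+\eps)$. By Lemma~\ref{lem:round} and
Theorem~\ref{thm:assign}, we obtain the ratio
$(1+\eps)\Lambda/\beta=(1+O(\eps))\Lambda$ in time $(N/\eps)^{O(h)}$.

For the first statement take $\Lambda=1+\eps$ and rescale $\eps$. For the
second take a constant $\eps$ with $(1+\eps)/\beta\le3/2$, and
$\Lambda=2\lambda/3$. \qed
\end{proof}

\subsection{Linear Sensing Cost}

If $\alpha=1$ and $N$ is exponential in $n$, there are too many scales for
the previous argument. We reduce the ply by letting each sensor either
narrow its type, or keep its type and replace the smaller sensors near it.

\begin{theorem}\label{thm:sqrt}
For $\alpha=1$, an $O(\sqrt n)$-approximation for \bcvr\ can be computed in
time $(n\log N)^{O(\log^2n)}$.
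\end{theorem}
\begin{proof}
We use $\eps=1/4$ and search over $t$ as before, so we may assume that
$1/(32n)<c<1$. Let $\kappa\le1$ be the power of two with
$\sqrt c\le\kappa<2\sqrt c$. The scales are now the $O(\log N)$ powers of
two between $\kappa s_0/4$ and $s_1$. For each scale $\sigma$, and each
multiple $y$ of $\kappa\sigma$ within $5\sigma/\kappa$ of a window
endpoint, create the candidate $[y\pm10\kappa\sigma]$. Its type is
$[v\pm\sigma]$, where $v$ is a multiple of $\sigma/2$ nearest to $y$. There
are $O(n^2\log N)$ candidates. A sensor that receives one has depth at
least $\sigma/2$, so every assignment yields the lifetime
$a/(20\kappa)\ge t\sqrt c/40=\Omega(t/\sqrt n)$. By
Theorem~\ref{thm:assign} it remains to exhibit an assignment of ply
$O(\log^2n)$ when $t$ is achievable.

Take the cover of Lemma~\ref{lem:deep}, and let $\sigma_i$ be the power of
two with $d_i(y_i)/4<\sigma_i\le d_i(y_i)/2$. The interval of $i$ lies in
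$[y_i\pm5\kappa^2\sigma_i]$. For both $\sigma=\sigma_i$ and
$\sigma=\kappa\sigma_i$ there is a candidate of scale $\sigma$ that covers
$[y_i\pm9\kappa\sigma]$ and whose type lies in
$[y_i\pm2\sigma]\subseteq W_i$. Let $B_i=[y_i\pm3\sigma_i]$ and
$B'_i=[y_i\pm3\kappa\sigma_i]$, and let $\omega(B)$ be the number of
sensors $j$ of the cover with $y_j\in B$.

Process the sensors by nonincreasing $\sigma_i$, skipping those that were
deleted. If $\omega(B'_i)<\omega(B_i)/2$, call $i$ \emph{narrow} and give
it the candidate of scale $\kappa\sigma_i$. Otherwise call $i$ \emph{wide},
give it the candidate of scale $\sigma_i$, and delete all later sensors $j$
with $|y_j-y_i|\le4\kappa\sigma_i$. The candidate of $i$ covers the old
intervals of $i$ and of the sensors that it deletes, so we obtain an
assignment.

Suppose that the types of $i$ and $j$ share a point $z$ and that
$\sigma_j\le\kappa\sigma_i/5$. Then $B_j\subseteq[z\pm\kappa\sigma_i]$. If
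$i$ is narrow, this gives $B_j\subseteq B'_i$. If $i$ is wide, it gives
$B_j\subseteq B_i$, and $B_j$ misses $B'_i$ because $j$ was not deleted. In
both cases $\omega(B_j)\le\omega(B_i)/2$. As $1\le\omega(B_i)\le n$, the
sensors whose types contain $z$ have
$O(\log n\cdot\log(5/\kappa))=O(\log^2n)$ distinct values of $\sigma_i$.
Each value accounts for $O(1)$ types that contain $z$. \qed
\end{proof}

\section{Hardness Results}\label{sec:hard}

In both reductions most of the barrier is covered by sensors that can
hardly move, and the remaining sensors must cover the holes. We start with
a lemma that takes care of the former.

A \emph{layout} consists of positive integers $\Gamma$ and $K$, a set of
$G\ge1$ \emph{gaps}, and a set of \emph{tokens}. The gaps are disjoint
closed subintervals of $[0,\Gamma]$ with integer endpoints and length at
least $4$. The \emph{core} of a gap is what remains after removing length
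$1$ at each end, so it is at least half as long as the gap. A token is a
window whose midpoint lies in $[0,\Gamma]$. In a
\emph{$\lambda$-placement}, every token is put at a point of its window. If
its depth there is $s$, it covers the interval of length
$\lambda(s/K)^{1/\alpha}$ centered at that point.

\begin{lemma}\label{lem:fill}
Let $1\le\lambda\le K^{1/\alpha}$ and $T=a2^\alpha K\Gamma^{\alpha-1}$. By
adding $O(GK\Gamma^{1-1/\alpha}\log\Gamma)$ sensors to the tokens of a
layout, we obtain a \bcvr\ instance such that:
\begin{enumerate}
\item[(a)] If some $1$-placement covers all gaps, then $\opt\ge T$.
\item[(b)] If no $\lambda$-placement covers all cores, then
           $\opt<T/\lambda^\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide all coordinates by $\Gamma$, and turn each window into the sensor
that has this window. Under this scaling, the lengths allowed in a
$\lambda$-placement are exactly those that last for time
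$T/\lambda^\alpha$. We argue in the unscaled coordinates.

Split each component of the complement of the gaps at its midpoint. Cut
each half, starting at its outer end, into pieces of length $1,2,4,\dots$,
where the last piece may be shorter. There are $O(G\log\Gamma)$ pieces, and
a piece $I$ at distance $d$ from the gaps has $|I|\le1+d$. Divide $I$ into
$F=\lceil2K\Gamma^{1-1/\alpha}\rceil$ equal parts. At the center of each
part put a \emph{filler}, which is a sensor with a window of length $|I|$.

Without moving, a filler covers the length
$(|I|/2K)^{1/\alpha}\ge|I|/F$. This proves~(a). In a $\lambda$-placement it
covers only points whose distance from its initial position is at most
\[
\frac{|I|}2+\frac\lambda2\Bigl(\frac{|I|}{2K}\Bigr)^{1/\alpha}
\le\frac{|I|}2+\frac{\max\{1,|I|\}}2\le1+d~.
\]
So no filler covers an interior point of a core. As tokens cover closed
intervals, (b) follows. \qed
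\end{proof}

\subsection{A Matching Lower Bound}

We reduce from \textsc{1-in-3-Sat}, in which exactly one literal of each
clause must be true. Let $\mu$ be the number of variables plus the number
of clauses. ETH implies that for some $s>0$ this problem has no
$O(2^{s\mu})$ time algorithm. This follows from the sparsification
lemma~\cite{IPZ} and the standard linear size reduction from
\textsc{3-Sat}~\cite{Sch}.

\begin{lemma}\label{lem:eth}
There is a constant $C$ with the following property. Given a
\textsc{1-in-3-Sat} formula and integers $\lambda\ge2$ and $1\le m\le\mu$,
one can construct in time $n^{O(1)}$ a \bcvr\ instance with $n$ sensors and
$O(\log n)$-bit numbers, where
\[
\log n\le C(\mu/m+m\log\lambda+\log\mu)~.
\]
It has $\opt\ge T$ if the formula is satisfiable, and $\opt<T/\lambda$
otherwise, where $T$ is as in Lemma~\ref{lem:fill}.
\end{lemma}
\begin{proof}
Suppose that there are $k$ variables. We must select exactly one literal of
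each variable and of each clause. Split these $\mu$ constraints into $m$
groups of size at most $\lceil\mu/m\rceil$, and let
$M=4^{\lceil\mu/m\rceil}$. For a literal $i$ and a group $r$, let $A_{i,r}$
be the number whose base $4$ digits count the occurrences of $i$ in the
constraints of the group. Let $B_r$ have the digit $1$ for every constraint
of the group. No carries occur when we add the $A_{i,r}$. Hence the formula
is satisfiable if and only if there is a set $X$ of $k$ literals with
\begin{equation}\label{eq:sum}
\sum_{i\in X}A_{i,r}=B_r\qquad\text{for } r=1,\dots,m~.
\end{equation}

Let $\theta=8\lambda$. A gap of \emph{level} $j$ has length $\theta^j$.
Each literal $i$ has a \emph{cluster} of $2mM$ gaps. For each $r$, the
cluster contains $A_{i,r}$, $2(M-A_{i,r})$ and $A_{i,r}$ gaps of levels
$3r$, $3r-1$ and $3r-2$, respectively. These gaps start at consecutive
multiples of $2\theta^{3m+1}$, so the cluster has length at most
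$V=4mM\theta^{3m+1}$. The $2k$ clusters start at $0,\theta V,2\theta
V,\dots$. Let $\Gamma=2k\theta V$ and $K=(2\Gamma)^{\lceil\alpha\rceil}$.

A token of \emph{size} $v\ge1$ has the window
$[\Gamma/2\pm(\Gamma+\lceil Kv^\alpha\rceil)]$. Its depth on $[0,\Gamma]$
is at least $Kv^\alpha$, and it never exceeds $2Kv^\alpha$. So the token
can cover any subinterval of length $v$ in a $1$-placement, and it covers a
length of at most $2\lambda v$ in a $\lambda$-placement. We create $k$
\emph{selectors} of size $V$. For each $r$ we also create $B_r$,
$2(kM-B_r)$ and $B_r$ \emph{ordinary} tokens of levels $3r$, $3r-1$ and
$3r-2$, where a token of level $j$ has size $\theta^j$.

Now apply Lemma~\ref{lem:fill}. We get $\Gamma\le n\le\Gamma^{O(1)}$, which
gives the bounds on $n$ and on the numbers.

If $X$ satisfies~\eqref{eq:sum}, use the selectors for the clusters outside
$X$. On each level the remaining gaps are as many as the ordinary tokens.
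So a $1$-placement covers all gaps.

Conversely, suppose that a $\lambda$-placement covers all cores. By the
spacing, a selector meets at most one cluster, and an ordinary token meets
at most one gap. Let $X$ be the set of literals whose clusters meet no
selector. Then $|X|\ge k$, and each of the $2mM|X|$ gaps in these clusters
needs an ordinary token. There are only $2mMk$ such tokens. So $|X|=k$, and
each of these gaps has its core covered by a single token. The level of
this token is at least the level of the gap, since
$2\lambda\theta^{j-1}<\theta^j/2$.

It follows that for every $j$ the clusters of $X$ have at most as many gaps
of level at least $j$ as there are ordinary tokens of level at least $j$.
The levels above $3r$ contribute $2kM(m-r)$ to both counts. Thus $j=3r$
gives $\sum_{i\in X}A_{i,r}\le B_r$, and $j=3r-1$ gives
$2kM-\sum_{i\in X}A_{i,r}\le2kM-B_r$. This is~\eqref{eq:sum}. \qed
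\end{proof}

\begin{theorem}\label{thm:eth}
Assume ETH. For every $a>0$ and $\alpha\ge1$ there is $\gamma>0$ such that
the following hold, even on instances with $O(\log n)$-bit numbers.
\begin{enumerate}
\item[(i)] For no constant $\lambda\ge2$ does \bcvr\ have a
  $\lambda$-approximation algorithm with running time
  $O(n^{\gamma\log n/\log\lambda})$.
\item[(ii)] For no constant $\delta\in(0,\gamma]$ does \bcvr\ have an
  $n^\delta$-approximation algorithm with running time
  $O(n^{\gamma/\delta})$.
\end{enumerate}
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:eth} to formulas with $\mu$ sufficiently large.

For (i) we may assume that $\lambda$ is an integer, since rounding it up at
most doubles $\log\lambda$. Take $m=\lceil\sqrt{\mu/\log\lambda}\,\rceil$.
Then $\log n\le3C\sqrt{\mu\log\lambda}$, and therefore
$n^{\gamma\log n/\log\lambda}\le2^{9C^2\gamma\mu}$.

For (ii) let $\gamma\le1/(3C)$, and take
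$m=\lfloor1/(3C\delta)\rfloor\ge1/(6C\delta)$ and
$\lambda=2^{\lceil\mu/m^2\rceil}$. Then
$\log n\le3C\mu/m\le18C^2\delta\mu$. It follows that
$n^\delta\le2^{\mu/m^2}\le\lambda$ and
$n^{\gamma/\delta}\le2^{18C^2\gamma\mu}$.

In both cases the reduction and the algorithm together decide the formula
in time $2^{O(\gamma\mu)}$. For small $\gamma$ this contradicts ETH. \qed
\end{proof}

\subsection{Linear Sensing Cost}

The previous instances have size exponential in the number of levels,
because even the smallest tokens can travel everywhere. For $\alpha=1$ we
avoid this cost. Each token will only choose between two neighboring sites,
and a spare token will travel along the barrier through a chain of
replacements.

\begin{theorem}\label{thm:np}
For $\alpha=1$ and all $a>0$ and $\eps>0$, it is NP-hard to approximate
\bcvr\ within a factor of $n^{1/5-\eps}$.
\end{theorem}
\begin{proof}
Take a CNF formula with $q$ variables and $m\ge2$ clauses, where clause $1$
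is a copy of clause $2$. Let $\lambda\ge2$ be an integer, and let $n_0$ be
the number of tokens created below, which depends only on $q$ and $m$. Put
\[
\theta=24\lambda n_0,\quad K=(2q+2)\theta^5,\quad U=K\theta^{3m+3},\quad
J=2qm,\quad\Gamma=(J+1)U.
\]
Let $p_j=jU$. As before, a gap of level $k$ has length $\theta^k$. Clause
$r$ corresponds to \emph{row} $r$. In this row we call level $3r-2$
\emph{small} and level $3r-1$ \emph{large}, while level $3r$ carries a
signal.

\paragraph{Gaps.}
There are $J$ \emph{columns}, and column $j$ is based at $p_j$. Each
variable $i$ owns $2m$ consecutive columns. From left to right they are
named
\[
(i,0,1),\dots,(i,0,m),\ (i,1,m),\dots,(i,1,1)~.
\]
In every row, every column has $q$ small and $q$ large \emph{relay gaps}.
In addition, column $(i,\xi,r)$ has a \emph{cluster} in row $r$, also named
$(i,\xi,r)$. It is an interval of length $\theta^{3r}$. At its left end is
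a \emph{clause gap}, which is small if giving variable $i$ the value $\xi$
satisfies clause $r$, and large otherwise. If $r\ge2$, then at its right
end is a \emph{signal gap} of level $3r-3$.

Relay gaps and clusters are called \emph{objects}. The objects of row $r$
in column $j$ start at points $p_j+\iota\,\theta^{3r+1}$ with distinct
$\iota\in\{1,\dots,2q+1\}$. So an object of row $r$ lies within
$(2q+2)\theta^{3r+1}=K\theta^{3r-4}$ of its base. Its distance from every
other object of a row $r'\le r$ is at least $\theta^{3r+1}/2$.

\paragraph{Tokens.}
For $0\le j\le J$, a token of level $k$ in \emph{corridor} $j$ has the
window
\[
[\,p_j-2K\theta^k,\ p_{j+1}+2K\theta^k\,]~.
\]
For every row, corridor $0$ has one small token and $q-1$ large tokens, and
each other corridor has $q$ small and $q$ large tokens. For $r<m$, the
corridor between the columns $(i,\xi,r)$ and $(i,\xi,r+1)$ has a
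\emph{signal token} $S(i,\xi,r)$ of level $3r$. The corridor between
$(i,0,m)$ and $(i,1,m)$ has a single signal token $S(i,0,m)=S(i,1,m)$ of
level $3m$.

\paragraph{Satisfiable formulas.}
A token of level $k\ge3r-3$ has depth at least $K\theta^k$ throughout the
objects of row $r$ in its two adjacent columns. So in a $1$-placement it
can cover any part of length at most $\theta^k$ of such an object.

Let $\xi_1,\dots,\xi_q$ be satisfying values. Cover the whole cluster
$(i,1-\xi_i,r)$ by $S(i,1-\xi_i,r)$. For $r\ge2$, cover the signal gap of
$(i,\xi_i,r)$ by $S(i,\xi_i,r-1)$. In row $r$ there remain the relay gaps
and $q$ clause gaps, at least one of which is small. Reserve one small
clause gap for a small token, and the other $q-1$ for large tokens.

Fix one of these two levels, and let $e_j\le q$ be the number of gaps
reserved for it in the columns after $j$. Corridor $0$ sends its $e_0$
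tokens to the right. Corridor $j\ge1$ sends $e_j$ tokens to the right and
$q-e_j$ to the left. Then column $j$ receives $q+e_{j-1}-e_j$ tokens, which
is what its relay gaps and its reserved gap, if any, require. So all gaps
are covered.

\paragraph{Properties of a $\lambda$-placement.}
Now suppose that a $\lambda$-placement covers all cores. A window extends
at most $U/8$ beyond its corridor, a token covers a length of at most
$\lambda U/K\le U/8$, and column $j$ lies in $[p_j,p_j+U/8]$. Hence:
\begin{enumerate}
\item[(P1)] A token meets at most one column, and this column is adjacent
to its corridor.
\end{enumerate}
Suppose that a token of level $k$ meets an object of row $r$, and let
$\Delta$ be the length that it covers. It is placed within
$K\theta^{3r-4}+\Delta/2$ of the base of the column. Therefore
$\Delta\le\frac\lambda K(2K\theta^k+K\theta^{3r-4}+\Delta/2)$, and as
$\lambda\le K$,
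\[
\Delta\le6\lambda\,\theta^{\max\{k,3r-4\}}
=\frac{\theta^{\max\{k,3r-4\}+1}}{4n_0}~.
\]
All gaps in row $r$ have level at least $3r-3$. So the tokens of lower
level than a gap together cover at most a quarter of it. This gives the
first of the following properties, and the other two follow from the bound
on $\Delta$ and the spacing.
\begin{enumerate}
\item[(P2)] Every gap is met by a token of at least its level.
\item[(P3)] A token of level at most $3r$ that meets an object of row $r$
meets no other object of a row $r'\le r$.
\item[(P4)] A token of level less than $3r$ does not meet both gaps of a
cluster of row $r$.
\end{enumerate}

\paragraph{Extracting truth values.}
Call a cluster of row $r$ \emph{open} if no token of level $3r$ meets it,
and let $o_r$ be the number of open clusters in row $r$. By (P1), the only
token of level $3r$ that can meet the cluster $(i,\xi,r)$ is $S(i,\xi,r)$.
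In particular, for each $i$ we can choose $\xi_i$ such that $(i,\xi_i,m)$
is open. We prove the following for $r=m,\dots,1$:
\begin{enumerate}
\item[(A)] No token of level above $3r$ meets an object of a row $r'\le r$.
\item[(B)] All clusters $(i,\xi_i,r)$ are open.
\item[(C)] If $r<m$ and $(i,\xi,r+1)$ is open, then $S(i,\xi,r)$ meets it.
\end{enumerate}
They hold for $r=m$. Assume that they hold for $r$ and all higher rows.

Row $r$ has $2qJ+2q$ objects. By (P2) and (A), each is met by a token of
level $3r-2$, $3r-1$ or $3r$, and by (P3) these tokens are distinct. There
are $2qJ+q$ small and large tokens. If $r=m$, there are $q$ signal tokens.
If $r<m$, there are $2q$, but by (C) and (P3) at least $o_{r+1}\ge q$ of
them meet row $r+1$ and miss row $r$. So the count is tight. Consequently:
\begin{itemize}
\item $o_{r+1}=q$ if $r<m$;
\item each object of row $r$ is met by exactly one token of these three
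      levels;
\item each token of these three levels meets an object of row $r$ or $r+1$.
\end{itemize}

Let $r\ge2$. The last fact and (P3) give (A) for $r-1$. Next let
$(i,\xi,r)$ be open. The only token of level at least $3r-2$ that meets it
is small or large. This token meets the clause gap by (P2), so it misses
the signal gap by (P4). By (P2), the signal gap is then met by a token of
level exactly $3r-3$, and by (P1) this is $S(i,\xi,r-1)$. This gives (C)
for $r-1$. It also shows that $(i,\xi,r-1)$ is open, which gives (B) and
completes the induction.

Finally, fix $r\ge2$. We have seen that $o_r=q$. So $q$ tokens of level
$3r$ meet the clusters of row $r$ that are not open, and the other $q$, if
$r<m$, meet row $r+1$. By (P3) none of them meets a relay gap of row $r$.
Hence every large relay gap of row $r$, and every large clause gap of a
cluster $(i,\xi_i,r)$, needs a large token of its own. There are $qJ$ large
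relay gaps and $qJ+q-1$ large tokens. So one of these $q$ clause gaps is
small, which means that the values $\xi_i$ satisfy clause $r$. As clause
$1$ is a copy of clause $2$, the formula is satisfied.

\paragraph{Size.}
We have $G=O(n_0)$ and $\log\Gamma=O(m\log\theta)$. Lemma~\ref{lem:fill}
gives an instance with $n\le n_0^{O(1)}\lambda^5\log\lambda$ sensors and
numbers of polynomial length. It has $\opt\ge T$ if the formula is
satisfiable, and $\opt<T/\lambda$ otherwise. Let $\lambda$ be a
sufficiently high constant power of $n_0$. Then the reduction takes
polynomial time, and $n^{1/5-\eps}\le\lambda$. \qed
\end{proof}

\section{Discussion and Open Problems}

Theorems~\ref{thm:upper} and~\ref{thm:eth} match for every $\alpha>1$, and
for $\alpha=1$ on instances with $O(\log n)$-bit numbers. In these cases
ETH cannot be replaced by an NP-hardness proof unless NP has
quasi-polynomial time algorithms. We have not optimized the dependence of
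the approximation scheme on $\eps$.

For $\alpha=1$ and unrestricted numbers the exponent of the best ratio
remains open. In quasi-polynomial time it lies between $1/5$ and $1/2$,
unless NP has quasi-polynomial time algorithms. In polynomial time the best
ratio that we know is the $2n$ of Observation~\ref{obs:range}, and it would
be interesting to make the algorithm of Theorem~\ref{thm:sqrt} polynomial.
Another direction is the model proposed in~\cite{BRT} in which sensors may
move and change their radii while they cover the barrier.

\end{document}
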